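\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\Bs}{\mathbb{B}}

\begin{document}
\title[Normann's embedding theorem]{A short proof of Normann's embedding theorem for functionals of finite types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normann proved that the total continuous functionals of any finite type over complete, separable metric spaces form, up to homeomorphism, a functionally closed set of functionals of the same type over the Urysohn space. We give a short, elementary proof, based on one explicit partition of unity. It needs neither the homeomorphism between the Urysohn space and Hilbert space, nor domain representations, nor an inductive construction of probabilistic projections. The embeddings commute with application. The proof also covers hierarchies in which a functionally closed subset is selected at each type, as Normann conjectured.
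\end{abstract}

\maketitle

\section{Introduction}

\subsection{Discussion}
When one kind of ground data is contained in another, we would like the same to hold for the functionals that act on these data. The inclusion of $\N$ in $\R$ shows what is involved. To regard a function $g:\N\to\N$ as a function on the reals, we must give it values at the new arguments. Rounding the argument is discontinuous, so we interpolate: the value at $x$ is a weighted average of values of $g$ at integers near $x$. At higher types the arguments are themselves functionals. The spaces they form need not be metrizable, or even regular \cite{Sreg}, and the difficulty is to say which old arguments are \emph{near} a new one.

Normann \cite[Theorem 5.1]{N09} overcame this difficulty for arbitrary complete, separable metric spaces $X_1,\ldots,X_r$. He showed that for each type $\sigma$, the space $\sigma(X_1,\ldots,X_r)$ is homeomorphic to a functionally closed subset of $\sigma(U,\ldots,U)$, where $U$ is Urysohn's universal metric space.

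Our observation is that a single formula, (\ref{cost}) below, measures nearness well enough for interpolation. It works for every nonempty functionally closed subset of every space of finite type, however that subset was obtained.

\subsection{Outline of the paper}
In Section \ref{spaces} we show that convergence in each space of finite type is governed by countably many functionally closed sets. Section \ref{urysohn} provides a place in $U$ where averages can be taken. In Section \ref{weights} we define the weights, and in Section \ref{embedding} we prove the theorem.

We take two things from the literature: the basic properties of function spaces recalled in Section \ref{spaces}, and the universality of $U$. Everything else is proved here.

\subsection{Earlier work}
The proof in \cite{N09} develops a method from \cite{N05}. Along with each embedding it constructs a \emph{probabilistic projection}, a sequence of continuous maps into finite probability distributions that approximates an inverse. The main labour lies in carrying these projections over to function spaces, which is done with admissible domain representations and liftings of convergent sequences. Averages in $U$ are formed by means of Uspenskij's theorem that $U$ is homeomorphic to $l_2$ \cite{Usp}, which rests on Toru\'nczyk's characterization of Hilbert space \cite{Tor}. All these steps disappear from our proof.

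We know of no other earlier proof of the full theorem. When the base spaces are Banach spaces, Normann \cite{N11} later gave an effective argument through retractions. That argument does not apply to a base space such as $\N$, which is not a retract of $U$.

We keep several of Normann's ideas. The two claims in our Lemma \ref{extension} are adapted from the first two claims in the proof of his key lemma. Our weights have the form of those he uses for metric spaces \cite[Section 4]{N09}, with (\ref{cost}) in place of the distance. Choosing points in finite intersections of pseudobase elements also occurs in \cite{N09}, and averaging inside a normed space placed isometrically in $U$ occurs in both \cite{N09} and \cite{N11}.

Extension by a partition of unity on the complement of a closed set is Dugundji's method for metric spaces \cite{Dug}. For the spaces considered here, the closest result is Schr\"oder's theorem that real valued continuous functions extend from functionally closed subsets of quasi-normal $qcb$-spaces; see \cite{STU} and \cite[Section 4.9]{Ssurvey}. Lemma \ref{extension} is a counterpart in Dugundji's style, with vector values and with the extension depending continuously on the function. Its proof does not use Schr\"oder's theorem.

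\section{A class of sequential spaces}\label{spaces}

By a \emph{space} we mean a sequential Hausdorff space, nonempty as in \cite{N09}. A map between spaces is continuous if it preserves limits of sequences, and a nonempty closed subspace of a space is again a space.

The product $X\times W$ has the sequential topology in which sequences converge coordinatewise. The set $X\to W$ of continuous maps has the sequential topology in which
\[
g=\lim g_n \quad\Longleftrightarrow\quad g(x)=\lim g_n(x_n)\ \text{ whenever }\ x=\lim x_n .
\]
These are the products and exponentials of a cartesian closed category \cite{MS,Ssurvey}. Thus evaluation is continuous, and we may identify $X\to(P\to M)$ with $(X\times P)\to M$.

\emph{Types} are generated from variables $V_1,\ldots,V_r$ by the operation $\sigma\to\tau$. For a list $\vec X=(X_1,\ldots,X_r)$ of spaces, $\sigma(\vec X)$ is obtained by reading $V_i$ as $X_i$ and the arrow as above.

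A \emph{zero set}, or \emph{functionally closed set}, in $X$ is a set $f^{-1}(0)$ with $f:X\to[0,1]$ continuous. Closed subsets of metric spaces are zero sets. So are continuous preimages of zero sets, and countable intersections of zero sets (use $\sum_i2^{-i-1}f_i$). Indices start at $0$, and \emph{almost all} means all but finitely many indices.

\begin{defi}
Let $\Ps$ be a countable family of zero sets in $X$. A sequence $\{z_n\}$ \emph{follows} a sequence $\{x_n\}$ if every $p\in\Ps$ that contains almost all $x_n$ also contains almost all $z_n$. We call $\Ps$ a \emph{test family} if every sequence that follows a convergent sequence converges to the same limit.
\end{defi}

Adding countably many zero sets to a test family gives a test family. So whenever a test family $\Ps=\{p_i\mid i\in\N\}$ is given, we assume that it contains $X$ and is closed under finite intersections.

A \emph{sample} of a nonempty set $Y\subseteq X$ is a sequence from $Y$ that has a term in each $p\in\Ps$ meeting $Y$. Samples exist because $\Ps$ is countable. A sample is dense in $Y$: given $y\in Y$, choose a term $z_k$ in $\bigcap\{p_i\mid i\le k,\ y\in p_i\}$ for each $k$; then $\{z_k\}$ follows the constant sequence $y$. In particular, every subset of $X$ is separable.

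Test families are a variant of Schr\"oder's pseudobases \cite{Sadm}. The next lemma is the corresponding variant of a known closure property \cite{Mich,Sadm,STU}, and we prove it directly.

\begin{lemma}\label{test}
Every separable metric space has a test family. If $X$ and $W$ have test families, then so do $X\times W$ and $X\to W$.
\end{lemma}

\begin{proof}
In a separable metric space, take the closed balls with positive rational radii and centres in a countable dense set. Each point is interior to arbitrarily small such balls, so they form a test family.

Let $\Ps=\{p_i\mid i\in\N\}$ and $\Bs$ be test families for $X$ and $W$. For $X\times W$, take the sets $p\times B$ with $p\in\Ps$ and $B\in\Bs$. For $X\to W$, take the sets
\[
[p,B]=\{g\mid g[p]\subseteq B\}.
\]
These are zero sets, since it is enough to require $g(x)\in B$ for $x$ in a countable dense subset of $p$.

Suppose that $g=\lim g_n$, that $\{h_n\}$ follows $\{g_n\}$, and that $x=\lim x_n$. We must show that $g(x)=\lim h_n(x_n)$. Let $q_k\in\Ps$ be the intersection of those $p_i$ with $i\le k$ that contain almost all $x_n$. Call $B\in\Bs$ \emph{good} if, for some $k$, the set $[q_k,B]$ contains almost all $g_n$. That set then contains almost all $h_n$, so a good $B$ contains almost all $h_n(x_n)$.

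List $\Bs$ as $B_0,B_1,\ldots$, repeating each member infinitely often. Choose $n_0<n_1<\cdots$ and $z_k\in q_k$ so that $g_{n_k}(z_k)\notin B_k$ whenever $B_k$ is not good. The sequence $\{z_k\}$ follows $\{x_n\}$, so $x=\lim z_k$ and $g(x)=\lim g_{n_k}(z_k)$. By our choices, only a good $B$ can contain almost all $g_{n_k}(z_k)$. Hence $\{h_n(x_n)\}$ follows $\{g_{n_k}(z_k)\}$, and so converges to $g(x)$.
\end{proof}

\section{The Urysohn space}\label{urysohn}

The Urysohn space $U$ is a complete, separable metric space that contains an isometric copy of every separable metric space \cite{Ury}. This is all we need to know about it. We will only average points of a given base space, so a linear structure on part of $U$ is sufficient.

\begin{lemma}\label{sandwich}
For each complete, separable metric space $X$ there are closed sets $A\subseteq C\subseteq U$ with $A$ isometric to $X$ and $C$ isometric to a Banach space.
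\end{lemma}

\begin{proof}
Fix $x_0\in X$. Kuratowski's map $x\mapsto d(x,\cdot)-d(x_0,\cdot)$ embeds $X$ isometrically into the bounded real functions on $X$ with the supremum norm. The closed linear span of its image is a separable Banach space. Embed this span isometrically into $U$, and let $A$ and $C$ be the images of $X$ and of the span. Both are complete, hence closed.
\end{proof}

\section{A partition of unity}\label{weights}

The weights in the next lemma replace a point $x\notin Y$ by a finite average of points of $Y$. As $x$ approaches a point of $Y$, so do all the points in this average.

\begin{lemma}\label{partition}
Let $X$ have a test family, let $Y\subseteq X$ be a nonempty zero set, and let $\{y_j\}$ be a sample of $Y$. There are continuous functions $w_j:X\setminus Y\to[0,1]$ such that:
\begin{enumerate}[\rm(i)]
\item Each point of $X\setminus Y$ has a neighbourhood on which almost all $w_j$ vanish, and $\sum_jw_j=1$.
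\item If $y=\lim x_n$, where $y\in Y$ and $x_n\notin Y$, and if $w_{j_n}(x_n)>0$ for all $n$, then $y=\lim y_{j_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{p_i\mid i\in\N\}$ be the test family. Write $Y=f^{-1}(0)$ and $p_i=f_i^{-1}(0)$ with $f,f_i:X\to[0,1]$ continuous. For $x\notin Y$, define the \emph{cost} of replacing $x$ by $y_j$ as
\begin{equation}\label{cost}
c_j(x)=j\,f(x)+\sum_{i\,:\,y_j\notin p_i}2^{-i-f_i(x)/f(x)} .
\end{equation}
In particular, each $p_i$ that contains $x$ but not $y_j$ contributes $2^{-i}$. The series converges uniformly, so $c_j$ is continuous. On $X\setminus Y$, put
\[
c=\inf_jc_j,\qquad v_j=\max\{0,\ c+f-c_j\},\qquad w_j=\frac{v_j}{\sum_lv_l}.
\]

(i) We have $c\le c_0\le 2$. On the open set where $f>3/m$, every $j\ge m$ satisfies $c_j>3\ge c+f$. On this set, therefore, $c=\min_{j<m}c_j$ is continuous and $v_j=0$ for $j\ge m$. These open sets, for $m\ge1$, cover $X\setminus Y$. An index $j$ with $c_j(x)=c(x)$ has $v_j(x)=f(x)>0$. So the $w_j$ are well defined and continuous, and (i) holds.

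(ii) We first show that $\lim c(x_n)=0$. Given $N$, choose $j$ with
\[
y_j\in\bigcap\{p_i\mid i\le N,\ y\in p_i\}.
\]
If $i\le N$ occurs in the sum defining $c_j$, then $y\notin p_i$. Thus $\lim f_i(x_n)>0$ while $\lim f(x_n)=0$, and the term with index $i$ tends to $0$ along $\{x_n\}$. So does $j\,f(x_n)$. The remaining terms add up to at most $2^{-N}$. Hence $\limsup c(x_n)\le2^{-N}$ for every $N$.

Since $w_{j_n}(x_n)>0$, we have $c_{j_n}(x_n)<c(x_n)+f(x_n)$, and so $\lim c_{j_n}(x_n)=0$. Now fix $i$. If $x_n\in p_i$ and $y_{j_n}\notin p_i$, then $c_{j_n}(x_n)\ge2^{-i}$, which can happen for only finitely many $n$. Therefore $\{y_{j_n}\}$ follows $\{x_n\}$, and converges to $y$.
\end{proof}

\section{The embedding theorem}\label{embedding}

We state Normann's theorem together with two supplements that are indicated in \cite{N09}: the embeddings respect application, and Banach spaces may serve as targets. The case $M_1=\cdots=M_r=U$ contains \cite[Theorem 5.1]{N09}.

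\begin{thm}\label{main}
Let $X_1,\ldots,X_r$ be complete, separable metric spaces. For each $i$, let $M_i$ be either $U$ or a separable Banach space with a closed subset homeomorphic to $X_i$. Then for every type $\sigma$ there is a homeomorphism $\varepsilon_\sigma$ of $\sigma(\vec X)$ onto a functionally closed subset of $\sigma(\vec M)$, and these maps satisfy
\begin{equation}\label{application}
\varepsilon_{\sigma\to\tau}(g)(\varepsilon_\sigma(x))=\varepsilon_\tau(g(x)).
\end{equation}
\end{thm}

The induction step is the following lemma. The space $P$ collects the arguments of a functional that come after the first.

\begin{lemma}\label{extension}
Let $X$ and $P$ have test families. Let $M$ be a metric space with a closed subset $C$ isometric to a Banach space, and let $W=(P\to M)$. Let $Y\subseteq X$ and $Z\subseteq W$ be nonempty zero sets, and assume that all elements of $Z$ take their values in $C$.

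Then there is a homeomorphism $g\mapsto\hat g$ of $Y\to Z$ onto a zero set in $X\to W$ such that $\hat g$ extends $g$, and each $\hat g(x)$ takes its values in $C$.
\end{lemma}

\begin{proof}
We identify $C$ with the Banach space and write $g(x,t)$ for $g(x)(t)$. With $y_j$ and $w_j$ as in Lemma \ref{partition}, let
\[
\hat g(x,t)=
\begin{cases}
g(x,t)&\text{if }x\in Y,\\[2pt]
\sum_jw_j(x)\,g(y_j,t)&\text{if }x\notin Y.
\end{cases}
\]
The sum is a finite convex combination in $C$.

\medskip\noindent\emph{Claim 1:} If $g=\lim g_n$, $x=\lim x_n$ and $t=\lim t_n$, then $\hat g(x,t)=\lim\hat g_n(x_n,t_n)$.

\medskip\noindent\emph{Proof of Claim 1:}
If $x\notin Y$, one finite set of indices $j$ serves on a whole neighbourhood of $x$, and we take limits term by term.

Let $x\in Y$ and $u=g(x,t)$. We choose $z_n\in Y$ with
\[
\|\hat g_n(x_n,t_n)-u\|\le\|g_n(z_n,t_n)-u\|
\]
as follows. If $x_n\in Y$, take $z_n=x_n$. Otherwise, by convexity of the norm, we may take $z_n=y_j$ for some $j$ with $w_j(x_n)>0$. Lemma \ref{partition}(ii), applied to the terms $x_n\notin Y$ if there are infinitely many, gives $x=\lim z_n$. Hence $g(x)=\lim g_n(z_n)$ in $W$, and the right hand side of the inequality tends to $0$. This proves Claim 1.

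\medskip
By Claim 1 and cartesian closure, $g\mapsto\hat g$ is a continuous map from $Y\to Z$ into $X\to W$.

\medskip\noindent\emph{Claim 2:} The range of this map is a zero set.

\medskip\noindent\emph{Proof of Claim 2:}
Fix countable dense sets $D\subseteq X$ and $T\subseteq P$. For $x\notin Y$, let $J_x$ be the finite set $\{j\mid w_j(x)>0\}$. Consider the following countably many conditions on $\gamma\in(X\to W)$:
\begin{enumerate}[(a)]
\item for each $j$: $\gamma(y_j)\in Z$;
\item for each $x\in D\setminus Y$ and $t\in T$: the values $\gamma(y_j,t)$ with $j\in J_x$ lie in $C$, and $\gamma(x,t)=\sum_{j\in J_x}w_j(x)\,\gamma(y_j,t)$.
\end{enumerate}
An instance of (a) defines a continuous preimage of $Z$. An instance of (b) defines a continuous preimage of a closed subset of a finite power of $M$, namely the graph of a continuous map on the closed set $C^{J_x}$. So together the conditions define a zero set.

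Every $\hat g$ satisfies the conditions. Conversely, let $\gamma$ satisfy them. The $y_j$ are dense in $Y$ and $Z$ is closed, so by (a) the restriction $g$ of $\gamma$ to $Y$ belongs to $Y\to Z$. By (b), $\gamma$ and $\hat g$ agree on $D\times T$, and by continuity they are equal. This proves Claim 2.

\medskip
The range is closed, hence sequential. On the range, the inverse of $g\mapsto\hat g$ is restriction to $Y$. Restriction preserves limits of sequences, so the inverse is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $i$ there are closed sets $A_i\subseteq C_i\subseteq M_i$, with $C_i$ isometric to a Banach space, and a homeomorphism $\varepsilon_{V_i}:X_i\to A_i$. If $M_i=U$ this is Lemma \ref{sandwich}, and otherwise we take $C_i=M_i$.

Every type $\tau$ has the form $\tau_1\to(\cdots\to(\tau_m\to V_i)\cdots)$ with $m\ge0$. So $\tau(\vec M)=(P_\tau\to M_i)$, where $P_\tau=\tau_1(\vec M)\times\cdots\times\tau_m(\vec M)$ is a single point if $m=0$. By Lemma \ref{test}, all the spaces $\tau(\vec M)$ and $P_\tau$ have test families.

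We construct $\varepsilon_\tau$ by recursion on $\tau$, in such a way that all elements of its range take their values in $C_i$. The base types have been dealt with. Given $\varepsilon_\sigma$ and $\varepsilon_\tau$, let $Y$ and $Z$ be their ranges. Then
\[
g\mapsto\varepsilon_\tau\circ g\circ\varepsilon_\sigma^{-1}
\]
is a homeomorphism of $(\sigma\to\tau)(\vec X)$ onto $Y\to Z$. Let $\varepsilon_{\sigma\to\tau}$ be this map followed by the map of Lemma \ref{extension}, with $X=\sigma(\vec M)$, $P=P_\tau$, $M=M_i$ and $C=C_i$. It is a homeomorphism onto a zero set whose elements take their values in $C_i$. Equation (\ref{application}) holds because $\varepsilon_{\sigma\to\tau}(g)$ extends $\varepsilon_\tau\circ g\circ\varepsilon_\sigma^{-1}$.
\end{proof}

Normann \cite[Section 6]{N09} conjectured that the theorem remains true when only a functionally closed set of functions is kept at each type. He proposed to use Schr\"oder's result \cite{STU} that, in spaces like ours, a zero set of a zero set is a zero set. Since Lemma \ref{extension} applies to arbitrary nonempty zero sets, this plan can be carried out at once.

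\begin{cor}
Let $\vec X$ and $\vec M$ be as in Theorem \ref{main}. Let $H_{V_i}=X_i$, and for all $\sigma$ and $\tau$ let $H_{\sigma\to\tau}$ be a nonempty zero set in $H_\sigma\to H_\tau$. Then the conclusion of Theorem \ref{main} holds with $H_\sigma$ in place of $\sigma(\vec X)$.
\end{cor}

\begin{proof}
Let $Y$ be a nonempty zero set in a space $X$ with a test family, and let $S=g^{-1}(0)$ be a zero set in $Y$. Lemma \ref{extension}, with $P$ a point and $M=C=Z=\R$, extends $g$ to a continuous $\hat g:X\to\R$. So $S=Y\cap\hat g^{-1}(0)$ is a zero set in $X$.

Now repeat the recursion above. Each step embeds $H_\sigma\to H_\tau$ onto a zero set in $(\sigma\to\tau)(\vec M)$. By what we just showed, the image of $H_{\sigma\to\tau}$ is also a zero set there, and we let $\varepsilon_{\sigma\to\tau}$ be the restriction to $H_{\sigma\to\tau}$.
\end{proof}

\section{Conclusions and further research}

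The embedding theorem is an iterated extension theorem of Dugundji's kind. The Urysohn space enters only at the base types, as a metric space that contains a Banach space around each $X_i$.

Like the original proof, ours is not effective, and it does not replace the separate effective density theorem of \cite{N09}. Formula (\ref{cost}) requires a sample of $Y$ and knowledge of which sample points lie in which test sets. It would be interesting to find conditions on the base spaces under which some substitute for these data can be computed at every type.

\end{document}
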